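# Exact Criterion for a Planck Luminosity Bound in Quantum Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Wieland's quantization of impulsive null initial data, the luminosity spectrum turns from discrete to continuous near the Planck power. It has been argued that caustics make the continuous part unphysical. We solve the model for every value of the Barbero–Immirzi parameter $\gamma$ and take the limit to null infinity within the quantum theory. The transition lies at $c^5/[4G(1+\gamma^2)]$, a quarter of the published value. Caustics do not remove the states above it, and the luminosity converges to the unbounded operator of the asymptotic quantization. For arbitrary wave profiles, we prove an alternative that holds in every unitary representation of the current algebra of shear and expansion. Either the mean shear is kinematically unrestricted, or it obeys the luminosity bound with exactly this constant. The second case occurs if and only if the expansion current is a semibounded operator.

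## 1. Introduction

The Planck power
$$
\mathcal L_{\rm P}=c^5/G \tag{1}
$$
is a long-standing candidate for the largest luminosity of a gravitational wave [1, 2]. Classical matter models can exceed it [3]. Wieland has proposed that quantum gravity enforces such a bound on gravitational radiation. Starting from the Holst action with parameter $\gamma>0$, he quantized pulses of constant shear on a finite null boundary [4]. Each light ray then carries a representation of $SL(2,\mathbb R)$.

In [5], a classical expansion of the Casimir at small shear and large radius gave a critical luminosity $\mathcal L_{\rm P}/(1+\gamma^2)$. The discrete series lies below it and the continuous series above. The continuous-series states were constructed only for $\gamma\to0$. They have components with caustics, which was taken as evidence that they are unphysical. Whether they must be excluded was left open.

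Later work drops the restriction to pulses. Ref. [6] describes shear and expansion by a current algebra. It argues that unitarity selects a fermionic Fock representation, in which the sign of a Casimir enforces the bound. Theofilis and Wieland [7] develop the quantum constraint algebra. Both [5] and [6] suggest that quantization may not commute with the limit to null infinity.

In this note, we determine when the bound holds. We solve the impulsive model at finite $\gamma$ and turn the approximate critical shear of [5] into an exact quantum inequality (Result 1). We show that caustics do not exclude the continuous series (Result 2). We then take the asymptotic limit of the quantum theory (Result 3), and find the transition at
$$
\mathcal L_{\rm crit}=\frac{\mathcal L_{\rm P}}{4(1+\gamma^2)} . \tag{2}
$$
The impulsive model therefore has a threshold but no upper bound. Finally, we give a necessary and sufficient condition for the bound on the mean waveform, for arbitrary profiles and without choosing a Fock representation (Result 4).

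The model and its variables are taken from [4–6]. We also use the representation theory of $SL(2,\mathbb R)$ [8], its relation to the hyperbolic Landau problem [9], and the method of invariant convex cones [10, 11]. From here on, $\hbar$ and the speed of light are set to one.

## 2. Phase space of impulsive data

We recall the model of [4, 5]. The null boundary has a clock $\mathcal U\in[-1,1]$, an area density $\Omega^2$ and a shear $\sigma$. The Raychaudhuri equation is $\partial_{\mathcal U}^2\Omega^2=-2|\sigma|^2\Omega^2$. For constant shear, it gives
$$
\Omega^2=\frac{E_+\sin k(1+\mathcal U)+E_-\sin k(1-\mathcal U)}{\sin 2k},\qquad k=\sqrt2\,|\sigma| , \tag{3}
$$
where $E_\pm>0$ are the area densities at the final and initial cuts. There is no caustic for $k<\pi/2$, while $\Omega^2$ has a zero for $k>\pi/2$.

Different light rays decouple. We consider one ray, which represents a plaquette of solid angle $\omega$. Its kinematical Hilbert space is the product of $L^2(SL(2,\mathbb R))$ and the Fock space of two oscillators $a,b$, with number operators $n_a,n_b$. The generators of left translations and their Casimir satisfy
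$$
[L,c]=-c,\qquad [c,c^\dagger]=2L,\qquad Q=L(L-1)-c^\dagger c . \tag{4}
$$
The geometry is given by
$$
n:=n_a-n_b=\frac{\omega E_+}{8\pi\gamma G},\qquad m:=L+n_b=\frac{\omega(E_--E_+)}{16\pi\gamma G},\qquad \sinh^2(2|\sigma|)=\frac{n_b}{n}. \tag{5}
$$
We write $n_-=n+2m$ for the initial area in the same units. Physical states are annihilated by
$$
\mathcal C=c\,a^\dagger b^\dagger+\mathrm i\,n_an_b+\sqrt2\,\gamma\,(L+n_a)\sqrt{n_an_b}\,\tan k . \tag{6}
$$
The first two terms are ordered as in [5]. In the third, we replace $\bar aa$ and $\bar bb$ by $n_a$ and $n_b$. The operators $n$, $m$ and $Q$ commute with $\mathcal C$. We consider contracting surfaces, with $n\ge1$ an integer and $m\geq1$ an integer or half-integer.

Next, we relate these variables to null infinity. In Bondi coordinates, with the conventions of e.g. [12],
$$
\mathrm ds^2=-\mathrm du^2-2\,\mathrm du\,\mathrm dr+(r^2q_{AB}+rC_{AB})\,\mathrm dx^A\mathrm dx^B+\dots \tag{7}
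$$
Let $\sigma^{(0)}=-\frac12C_{AB}\hat m^A\hat m^B$, where $\hat m^A$ is a complex null dyad on the unit sphere. The power per solid angle is $\dot C_{AB}\dot C^{AB}/32\pi G=|\dot\sigma^{(0)}|^2/4\pi G$. We call $\mathcal L=\mathcal L_{\rm P}|\dot\sigma^{(0)}|^2$ the luminosity along the ray. Its angular average is the total power.

Consider a null hypersurface $r=R+\rho(u,x)$, where $\rho$ and its derivatives stay bounded as $R\to\infty$. Since $g^{rr}\to1$ and $g^{ur}\to-1$, the null condition is $1+2\partial_u\rho=\mathcal O(R^{-1})$. With respect to $u$, its expansion and shear are therefore
$$
\vartheta=-\frac1R+\mathcal O(R^{-2}),\qquad \sigma_{(u)}=-\frac{\dot\sigma^{(0)}}{R}+\mathcal O(R^{-2}). \tag{8}
$$
For a pulse of duration $\Delta u$, we obtain to leading order
$$
E_+=R^2,\qquad E_--E_+=R\,\Delta u,\qquad |\sigma|=\frac{\Delta u}{2R}\,|\dot\sigma^{(0)}| . \tag{9}
$$
Ref. [5] uses $E_--E_+=2R\Delta u$ with the same flux formula. That corresponds to $\mathrm dr/\mathrm du=-1$, which is not a null direction of (7). This is the origin of the factor of four in (2).

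We use (9) to define $R$ and $\Delta u$ in terms of $n$ and $m$. Then
$$
\frac mn=\frac{\Delta u}{2R},\qquad \frac{m^2}{n}=\frac{\omega\,\Delta u^2}{32\pi\gamma G},\qquad \mathcal L_{\rm kin}:=\mathcal L_{\rm P}\,\frac{n^2}{m^2}\,|\sigma|^2 , \tag{10}
$$
where $\mathcal L_{\rm kin}$ is the luminosity inferred from the shear operator. The limit to null infinity is $n,m\to\infty$ with $m^2/n\to\nu\in(0,\infty)$. The constants $G$, $\gamma$ and $\omega$ stay fixed, so this is not a classical limit.

## 3. Physical states

Let $\mathcal K_l\subset L^2(SL(2,\mathbb R))$ be the eigenspace $L=l$. At fixed $n$ and $m$, a kinematical state has the form
$$
\Psi=\sum_{j\ge0}\phi_j\otimes|n_a=n+j,\ n_b=j\rangle,\qquad \phi_j\in\mathcal K_{m-j}.
$$
Since $L+n_a=n+m$, the constraint becomes
$$
w_{j+1}\phi_{j+1}=-c\,\phi_j,\qquad w_j=\mathrm i\sqrt{j(n+j)}+\sqrt2\,\gamma(n+m)\tan k_j , \tag{11}
$$
with $\sinh^2(\sqrt2k_j)=j/n$. The tangent is always finite. Indeed, $e^{\sqrt2k_j}$ is algebraic, whereas $e^{\sqrt2\pi(l+1/2)}$ is transcendental for integer $l$ by the Gelfond–Schneider theorem. Also, $w_j\neq0$ for $j\geq1$. Hence $\phi_0$ determines the solution.

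On $\mathcal K_m$, we have $c^\dagger c=\Lambda:=m(m-1)-Q$. The spectrum of $Q$ on this space has two parts [8, 9]:

- the discrete series, with $Q=N(N-1)$ for $N=m,m-1,\dots$ and $N\ge1$;
- the continuous series, with $Q=-(1+s^2)/4$ for $s\geq0$.

Fix a spectral value $\Lambda$, and let $p_j$ be the relative weight of $n_b=j$, with $p_0=1$. Equations (4) and (11) give
$$
D_{j+1}\,p_{j+1}=B_j\,p_j , \tag{12}
$$
where
$$
B_j=\Lambda+j(j+1-2m),\qquad D_j=j(n+j)+T_j,\qquad T_j=2\gamma^2(n+m)^2\tan^2k_j .
$$
Note that $D_0=0$, $B_jp_j\ge0$ and $B_j\le\Lambda+j^2$. In the discrete series, the sequence ends at $j=m-N$. In the continuous series, it does not end.

The terms in $j^2$ cancel from $D_j-B_j$. Summing (12) over $j<K$, we thus obtain
$$
\sum_{j=0}^{K}\big[(n_--1)\,j+T_j-\Lambda\big]\,p_j=-B_K\,p_K\le0 . \tag{13}
$$
Since $n_--1\ge2$, the bracket is at least $\frac12[(n_--1)j+T_j]$ once $j\geq\Lambda$. Therefore $\sum p_j$, $\sum jp_j$ and $\sum T_jp_j$ all converge. The left side of (13) then has a limit, and so does $B_Kp_K$. A positive limit would give $Kp_K\ge{\rm const}/K$ for large $K$, contradicting the convergence of $\sum jp_j$. The limit is therefore zero.

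Set $Z(\Lambda)=\sum_jp_j<\infty$. A solution of (11) has the squared norm $\langle\phi_0,Z(\Lambda)\phi_0\rangle$. Thus $\Psi\mapsto Z(\Lambda)^{1/2}\phi_0$ maps the physical states unitarily onto $\mathcal K_m$, and it commutes with $Q$.

Now consider the discrete series with $m\le20n$. Every $k_j$ that occurs is then below $\pi/2$, see (16) below. We can use $\tan k\ge k$ and $j=n\sinh^2(2|\sigma|)\ge4n|\sigma|^2$ in (13), which gives
$$
4\langle|\sigma|^2\rangle\,\big[n(n_--1)+\gamma^2(n+m)^2\big]\le\langle\Lambda\rangle\le m(m-1).
$$
The bracket is at least $(1-1/n_-)[nn_-+\gamma^2(n+m)^2]$. Since $m\le n_-$, we also have $m(m-1)\le(1-1/n_-)\,m^2$. Inserting (5), we arrive at the following statement.

**Result 1.** *For every $\gamma>0$, the physical Hilbert space at fixed $n,m$ is unitarily equivalent to $\mathcal K_m$ and contains the whole continuous spectrum. At each value of $\Lambda$, it obeys the sum rule*
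$$
\big\langle (n_--1)\,n_b+2\gamma^2(n+m)^2\tan^2k\big\rangle=\Lambda . \tag{14}
$$
*For $m\le20n$, every physical state in the discrete series satisfies*
$$
\langle|\sigma|^2\rangle\le\frac14\,\frac{(E_--E_+)^2}{\gamma^2(E_++E_-)^2+4E_+E_-}. \tag{15}
$$

The right side of (15) is the critical shear that [5] found classically, to leading order in $\sigma$. Here it is a quantum inequality at finite distance, with no remainder.

We turn to caustics. By (3) and (5), they occur for
$$
j>j_*=n\sinh^2(\pi/\sqrt2)\approx20.76\,n . \tag{16}
$$
Suppose that $\Lambda\le n^2/2$. For $j\ge n$, we have $B_j\le j(j+n/2)$, and hence
$$
p_{j+1}\le\Big(1-\frac{n/2+1}{j+n+1}\Big)p_j .
$$
We use $1-x\le e^{-x}$, compare the harmonic sum with an integral, and note that $p_n\le Z$. This gives
$$
\frac{p_j}{Z}\le\Big(\frac{2n+1}{j+n+1}\Big)^{n/2+1},\qquad j\ge n .
$$
The sum over $j>20n$ is bounded by the integral from $20n$ to infinity. The probability of a caustic therefore satisfies
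$$
P_{\rm caustic}\le\frac{2(2n+1)}{n}\Big(\frac{2n+1}{21n+1}\Big)^{n/2}\le6\,e^{1/4}\Big(\frac2{21}\Big)^{n/2}<8\cdot10^{-n/2}. \tag{17}
$$
Since $n_b$ commutes with $Q$, this also holds for wave packets supported in $\Lambda\le n^2/2$.

One might insist that the probability vanish exactly. Let $P$ be the projector onto $k<\pi/2$, and impose $P\mathcal CP$ on the range of $P$. This yields the same recurrence (11), for $j+1<j_*$. Its solutions are again labelled by $\mathcal K_m$, with $Z$ replaced by a partial sum.

**Result 2.** *For physical states with $\Lambda\le n^2/2$, in either series, the probability of a caustic is less than $8\cdot10^{-n/2}$. If caustics are projected out of the kinematical Hilbert space, the spectrum of $Q$ on physical states is unchanged.*

The sum rule (14) and Result 2 do not depend on the ordering of the last term in (6). They use only that this term is a finite real function of $L,n_a,n_b$ that vanishes at $n_b=0$. In (14), $T_j$ is then replaced by its reordered version.

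## 4. Critical luminosity

The operator $\mathcal L_{\rm kin}$ does not preserve the constraint. We now show that it is represented at infinity by the Dirac observable
$$
\hat{\mathcal L}=\mathcal L_{\rm crit}\,\frac{\Lambda}{(m-\frac12)^2}. \tag{18}
$$
Its spectrum consists of the values
$$
\mathcal L_{\rm crit}\Big[1-\Big(\frac{2N-1}{2m-1}\Big)^2\Big]\qquad\text{and}\qquad \mathcal L_{\rm crit}\Big[1+\frac{s^2}{(2m-1)^2}\Big]. \tag{19}
$$
By (10), the hypothesis of Result 2 holds whenever $\hat{\mathcal L}\le2(R/\Delta u)^2\mathcal L_{\rm crit}$. Any fixed luminosity satisfies this at large $R$.

Take the limit to null infinity along spectral values $\hat{\mathcal L}\to x\,\mathcal L_{\rm crit}$, for any $x\geq0$. Then $\Lambda/n\to\nu x$ and $m/n\to0$. At fixed $j$, we also have $2nk_j^2\to j$, so that
$$
\frac{B_j}{n}\to\nu x,\qquad \frac{D_j}{n}\to(1+\gamma^2)\,j,\qquad p_j\to\frac{\lambda^j}{j!},\qquad \lambda=\frac{\nu x}{1+\gamma^2}. \tag{20}
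$$

To pass to expectation values, we need uniform bounds on the tails. Equation (13) gives $\langle n_b\rangle\le\Lambda/(n_--1)$. For the second moment, multiply (12) by $j+1$ and sum over $j<K$. This gives
$$
\sum_{j\le K}j(D_j-B_j)\,p_j\le\sum_{j\le K}B_j\,p_j .
$$
With $B_j\le\Lambda+j^2$ and $T_j\geq0$, it follows that
$$
(n_--2)\,\langle n_b^2\rangle\le\Lambda\,(1+\langle n_b\rangle). \tag{21}
$$
Both moments stay bounded in the limit. Hence the distribution of $n_b$ converges to a Poisson distribution with mean $\lambda$, and $n_b$ is uniformly integrable.

The function $4n|\sigma|^2=n\,{\rm arsinh}^2\sqrt{j/n}$ is bounded by $j$ and converges to $j$. Therefore $4n\langle|\sigma|^2\rangle\to\lambda$. In particular, the shear has the Bondi falloff $\langle|\sigma|^2\rangle=\mathcal O(R^{-2})$ on both sides of the threshold. From (10),
$$
\langle\mathcal L_{\rm kin}\rangle\to\mathcal L_{\rm P}\,\frac{\lambda}{4\nu}=x\,\mathcal L_{\rm crit}. \tag{22}
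$$
The moment bounds were derived for partial sums, so (22) also holds when caustics are projected out.

Next, we take the limit of the operator itself. The space $\mathcal K_m$ describes a particle on the Poincaré disc $|z|<1$ in a constant magnetic field $m$, and $m^2-Q$ is its Landau Hamiltonian [9]. Up to an irrelevant orientation,
$$
\Lambda=-\tfrac14(1-|z|^2)^2(\nabla-\mathrm iA)^2-m,\qquad A=2m\,\frac{z_1\mathrm dz_2-z_2\mathrm dz_1}{1-|z|^2}. \tag{23}
$$
The coordinate $z$ parametrizes the conformal shape of the cut, which differs from the round one by $-\sigma^{(0)}/R$. We therefore set $z=-\Phi/R$. Multiplying wave functions by the square root of the hyperbolic area density, we embed $\mathcal K_m$ isometrically in $L^2(\mathbb C,\mathrm d^2\Phi)$. We extend $\hat{\mathcal L}$ by zero on $|\Phi|>R$.

On compact sets of $\Phi$, the factor $1-|z|^2$ tends to one together with its derivatives. The potential $A$ is of order $m/R^2\to0$, and $m/(m-\frac12)^2\to0$. Finally, $R/m=16\pi\gamma G/(\omega\Delta u)$. For every $\chi\in C_c^\infty(\mathbb C)$, we obtain $\hat{\mathcal L}\chi\to\hat{\mathcal L}_\infty\chi$, where
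$$
\hat{\mathcal L}_\infty=\frac{\mathcal L_{\rm P}}{1+\gamma^2}\Big(\frac{4\pi\gamma G}{\omega\,\Delta u}\Big)^2(-\nabla_\Phi^2). \tag{24}
$$
Consequently,
$$
(\hat{\mathcal L}-\mathrm i)^{-1}(\hat{\mathcal L}_\infty-\mathrm i)\chi-\chi=(\hat{\mathcal L}-\mathrm i)^{-1}(\hat{\mathcal L}_\infty-\hat{\mathcal L})\chi\to0 .
$$
The vectors $(\hat{\mathcal L}_\infty-\mathrm i)\chi$ are dense, because $C_c^\infty$ is a core for the Laplacian. Thus the resolvents converge strongly. This implies strong convergence of the spectral projectors onto any open interval whose endpoints are not eigenvalues of the limit [13, Theorem VIII.24]. The operator (24) has no eigenvalues.

Let us compare this with quantizing directly at null infinity. Up to an overall sign convention, the symplectic potential there is
$$
\Theta_\infty=\frac{\omega}{8\pi\gamma G}\int\mathrm du\,\big[(\gamma+\mathrm i)\,\dot\sigma^{(0)}\delta\bar\sigma^{(0)}+{\rm cc.}\big]. \tag{25}
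$$
This is the Ashtekar–Streubel potential [14] together with the Holst contribution, which changes the symplectic form by a corner term. It follows by inserting (8) into the shear momentum (26) below.

For a pulse, let $M=\Delta u\,\dot\sigma^{(0)}$, and let $\Phi_0$ be the Bondi shear at its midpoint. The integral in (25) equals $(\gamma+\mathrm i)M\delta\bar\Phi_0+{\rm cc}$. The momentum conjugate to $\Phi_0$ therefore has the length
$$
|p|=\frac{\omega\sqrt{1+\gamma^2}}{4\pi\gamma G}\,|M| .
$$
In the Schrödinger representation, the luminosity $\mathcal L_{\rm P}|M|^2/\Delta u^2$ is precisely the operator (24).

**Result 3.** *The luminosity observable (18) has discrete spectrum below $\mathcal L_{\rm crit}=\mathcal L_{\rm P}/[4(1+\gamma^2)]$ and continuous spectrum on $[\mathcal L_{\rm crit},\infty)$. At null infinity, it agrees with the mean luminosity inferred from the shear. It converges in the strong resolvent sense to the luminosity operator of the asymptotic quantization, whose spectrum is $[0,\infty)$. The projector onto the discrete series converges strongly to the projector onto $\hat{\mathcal L}_\infty<\mathcal L_{\rm crit}$.*

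For the luminosity of a pulse, quantization thus commutes with the limit $R\to\infty$. The limiting operator has no feature at the threshold. A bound appears only if the continuous series is removed by an additional postulate. We now identify that postulate.

## 5. Arbitrary profiles

For a general profile on an open interval $I\ni u$, the shape of the cut is a field $S(u)\in SL(2,\mathbb R)$. Its momentum is $\Pi=\mathsf LJ+\mathsf c\bar X+\bar{\mathsf c}X$, where [6]
$$
\mathsf L=-\frac{\omega\,\Omega^2\vartheta}{16\pi\gamma G},\qquad \mathsf c=-\frac{(\gamma+\mathrm i)\,\omega\,\Omega^2\sigma}{8\pi\gamma G}. \tag{26}
$$
Here $\vartheta$ and $\sigma$ refer to $u$, and $J$ generates $U(1)$ rotations, with $[J,\bar X]=2\mathrm i\bar X$. Conjugation acts on $(\mathsf L,{\rm Re}\,\mathsf c,{\rm Im}\,\mathsf c)\in\mathbb R^{1,2}$ by Lorentz transformations, which preserve $\mathsf L^2-|\mathsf c|^2$.

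By a unitary representation of this current algebra, we mean the following. The components of $\Pi$, smeared with real test functions, are symmetric operators on a dense domain $\mathcal D$ of a Hilbert space. For each smooth $h:I\to SL(2,\mathbb R)$ that is trivial near the endpoints, there is a unitary $U(h)$ that preserves $\mathcal D$ and satisfies, after smearing,
$$
U(h)^\dagger\,\Pi\,U(h)=h\,\Pi\,h^{-1}+\kappa\,\dot h\,h^{-1}. \tag{27}
$$
The real level $\kappa$ allows for a Schwinger term. We make no assumption about statistics, a vacuum, or irreducibility.

Fix a non-zero test function $f\ge0$. Let $W_f\subset\mathbb R^{1,2}$ be the set of expectation values of $\Pi(f)$ in finite mixtures of states from $\mathcal D$. Such momentum sets are a standard tool in representation theory [10, 11]. The set $W_f$ is convex. It is also invariant under proper orthochronous Lorentz transformations, as we see by choosing $h$ constant on the support of $f$.

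Suppose that $W_f$ contains a spacelike vector. It then contains a one-sheeted hyperboloid, whose convex hull includes every point $(t,y)$ with $|y|\le|t|$. An arbitrary point $(t,y)$ lies between two such points $(\pm t',y)$. Hence $W_f=\mathbb R^{1,2}$.

Suppose instead that $W_f$ contains no spacelike vector. We claim that it cannot contain non-zero vectors from both light cones. If it did, we could average the backward vector over rotations, so that its spatial part vanishes. We could also boost the forward vector, so that its spatial part does not vanish. A mixture of the two with zero time component would then be spacelike. Thus $W_f$ lies in one closed cone, and $\mathsf L(f)$ has a definite sign.

Now take $h=e^{\theta(u)J}$ in (27). We obtain
$$
\mathsf L(f)\mapsto\mathsf L(f)+\kappa\int\mathrm du\,f\dot\theta,\qquad \mathsf c(f)\mapsto\mathsf c(fe^{2\mathrm i\theta}). \tag{28}
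$$
For $\theta=-t\dot f$, the shift is $\kappa t\int\dot f^2$. If $\kappa\neq0$, it takes every real value, so $W_f$ cannot lie in a cone. If $\kappa=0$, the transformation (28) lets us insert an arbitrary phase into the cone inequality. Finally, a large boost makes the ratio $|y|/|t|$ of any non-zero causal vector arbitrarily close to one. This proves the following.

**Result 4.** *In every unitary representation, exactly one of two cases occurs.*

1. *The operator $\mathsf L(f)$ is unbounded in both directions. Then $W_f=\mathbb R^{1,2}$, so any mean shear is compatible with any mean expansion. This is always the case if $\kappa\ne0$.*

2. *The operator $\mathsf L(f)$ is semibounded. Then $\kappa=0$, the operator $\mathsf L(f)$ has a definite sign, and for every state in $\mathcal D$ and every smooth phase $\varphi$,*
$$
2\sqrt{1+\gamma^2}\;\Big|\Big\langle\int\mathrm du\,f\,e^{\mathrm i\varphi}\,\Omega^2\sigma\Big\rangle\Big|\le\Big|\Big\langle\int\mathrm du\,f\,\Omega^2\vartheta\Big\rangle\Big| . \tag{29}
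$$
*The constant is optimal unless $\mathsf L(f)=0$.*

Inequality (29) is exact at finite distance. It is inherited by any subspace of $\mathcal D$ on which constraints are imposed.

Suppose that the second case holds for all $f\geq0$. Consider a family of states whose mean currents have the Bondi form (8), that is, $\langle\Omega^2\vartheta\rangle/R\to-1$ and $\langle\Omega^2\sigma\rangle/R\to-\dot\sigma^{(0)}(u)$ as distributions. We divide (29) by $R$, take the limit, and concentrate $f$ at a point. For any continuous mean waveform, this gives
$$
\mathcal L_{\rm P}\,|\dot\sigma^{(0)}(u)|^2\le\mathcal L_{\rm crit}\qquad\text{for all }u . \tag{30}
$$
The bound therefore holds for the total power of the mean waveform as well.

Both cases of Result 4 occur. Take a unitary representation $\pi$ of $SL(2,\mathbb R)$ with generators $\Pi_0$, and a point $u_0$ with $f(u_0)>0$. Set $\Pi(f)=f(u_0)\Pi_0$ and $U(h)=\pi(h(u_0))$. The continuous series gives the first case, and the discrete series gives the second. Unitarity alone therefore does not decide between them.

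We make no claim about the composite Casimir operator used in [6]. Result 4 does show that a representation of the form (27) with a Schwinger term cannot bound the smeared shear kinematically.

## 6. Outlook

The question left open in [5] has a definite answer within the impulsive model. Normalizability, absence of caustics and the Bondi falloff all allow luminosities above the Planck power. What produces a bound is the requirement that the expansion current be semibounded on the Hilbert space on which $SL(2,\mathbb R)$ acts. This is stronger than a decrease of area on physical states, since all the states of Section 3 have $E_->E_+$. Once it is imposed, the constant (2) is fixed. As $\gamma\to0$, that constant approaches $c^5/4G$, the value associated with Gibbons' maximum tension conjecture [15].

The postulate cannot be imposed on all null surfaces without a cost. Consider the ingoing wavefront of a convex surface in flat space, with principal curvatures $k_1$ and $k_2$. The classical form of (29) reads
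$$
\sqrt{1+\gamma^2}\,|k_1-k_2|\le k_1+k_2 .
$$
A sufficiently elongated ellipsoid violates it for any $\gamma>0$. A theory with a luminosity bound of this kind must therefore explain which null boundaries are admitted.

Our results have two limitations. Results 1–3 concern a single pulse on each ray. Result 4 covers arbitrary profiles, but it bounds the mean waveform and not its fluctuations. In its first case, it also leaves open whether the continuum constraints of [6, 7] restrict the shear. For pulses, we have shown that the constraint leaves the luminosity unbounded. Deciding this in the continuum requires solving those constraints.
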